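# A short proof of homogenization for randomly deformed resistive membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing proved that a conductor containing a randomly deformed lattice of resistive membranes homogenizes almost surely. We give a short, self-contained proof. The jump across a membrane is treated as part of the gradient, so the effective matrix comes from a single application of the Lax–Milgram lemma. Convergence then follows from two test functions, without constructing a corrector or estimating its growth. We separately recover Jing's corrector theorem in full. The proofs work in every dimension $d\ge2$, for measurable coefficients and Lipschitz membranes.

## 1. Setting and results

### The medium

Let $d\ge2$ and $Y=[0,1)^d$. Let $Y^-$ be a connected Lipschitz open set with closure in $(0,1)^d$, such that $Y^+=(0,1)^d\setminus\overline{Y^-}$ is connected.

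Let $(\tau_k)_{k\in\mathbb Z^d}$ be an ergodic measure-preserving action on a probability space $(\Omega,\mathcal F,\mathbb P)$. A jointly measurable field $F$ is *stationary* if $F(z+k,\omega)=F(z,\tau_k\omega)$ for all $k\in\mathbb Z^d$. Identities between fields are understood almost everywhere, and we usually omit $\omega$.

Let $\Phi$ be a random $C^1$ diffeomorphism of $\mathbb R^d$ such that
$$\nabla\Phi\text{ is stationary},\qquad |\nabla\Phi|\le M,\qquad \det\nabla\Phi\ge\mu>0 .$$
Thus $\Phi$ is bi-Lipschitz with deterministic constants. The cells, inclusions and membranes are
$$C_k=\Phi(Y+k),\qquad S_k=\Phi(Y^-+k),\qquad \Gamma=\bigcup_k\partial S_k .$$
Put $\varrho=\mathbb E|C_0|$ and $\theta=\mathbb E|S_0|/\varrho$.

Write $\tilde F=F\circ\Phi$ and $F^\varepsilon=F(\cdot/\varepsilon)$, where $0<\varepsilon\le1$. Call $F$ *$\Phi$-stationary* if $\tilde F$ is stationary. The conductivity $A$ is a symmetric $\Phi$-stationary matrix field with $\lambda I\le A\le\Lambda I$. We may take $0<\lambda\le1\le\Lambda$.

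A *broken function* at scale $\varepsilon$ is a function that is locally $H^1$ up to each side of $\varepsilon\Gamma$. Equivalently,
$$v=v_*+\sum_k v_k\mathbf 1_{\varepsilon S_k},\qquad v_*\in H^1_{\rm loc}(\mathbb R^d),\quad v_k\in H^1(\varepsilon S_k).\tag{1}$$
We write $\nabla v$ for its gradient off the membranes and $[v]=v^+-v^-$ for its outer trace minus its inner trace. The outer normal of the inclusions is $\nu$, and $ds$ is surface measure.

### The boundary value problem

Let $D$ be bounded and open, and let $f\in L^2(D)$. Membranes near $\partial D$ are discarded. We need only two properties of the set $I_\varepsilon$ of retained indices, and the choice in [J] has both:

- $\varepsilon C_k\subset D$ for every $k\in I_\varepsilon$;
- for each compact $K\subset D$ and all small $\varepsilon$, every cell $\varepsilon C_k$ meeting $K$ is retained.

Put $D_\varepsilon^-=\bigcup_{k\in I_\varepsilon}\varepsilon S_k$ and $D_\varepsilon^+=D\setminus\overline{D_\varepsilon^-}$. Let $\mathcal W_\varepsilon$ consist of the functions (1) with $v_*\in H^1_0(D)$, extended by zero, and $v_k=0$ for $k\notin I_\varepsilon$. The problem is to find $u_\varepsilon\in\mathcal W_\varepsilon$ with
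$$\int_D A^\varepsilon\nabla u_\varepsilon\cdot\nabla v\,dx+\frac1\varepsilon\int_{\varepsilon\Gamma}[u_\varepsilon][v]\,ds=\int_D fv\,dx\qquad(v\in\mathcal W_\varepsilon).\tag{2}$$
This is the weak form of $-\nabla\cdot A^\varepsilon\nabla u_\varepsilon=f$ with zero Dirichlet data. On the retained membranes the normal flux is continuous and $[u_\varepsilon]=\varepsilon\,\nu\cdot A^\varepsilon\nabla u_\varepsilon$.

Fix a bounded linear extension operator $P:H^1(Y^+)\to H^1(Y)$ with $P1=1$. The operator of [CS, J] is $Pg=\bar g+E(g-\bar g)$, where $\bar g$ is the mean over $Y^+$ and $E$ is a Sobolev extension operator. To *extend $v$ in the cell $\varepsilon C_k$* means to replace it there by $P$ of its outer part, in the coordinates $x=\varepsilon\Phi(k+z)$. For $v\in\mathcal W_\varepsilon$, extending in all retained cells gives $v^{\rm ext}\in H^1_0(D)$.

### The theorems

**Theorem A (corrector).** *For each $p\in\mathbb R^d$ there is a random broken function $w=w_p$ at scale $1$ with the following properties.*

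*(a) $\tilde w\in L^2(\Omega;H^1(Y^\pm+k))$ for every $k$, and $\nabla\tilde w$ is stationary.*

*(b) Almost surely, for all compactly supported broken $v$,*
$$\int A(p+\nabla w)\cdot\nabla v\,dy+\int_\Gamma[w][v]\,ds=0 .$$

*(c) Outside $Y^-+\mathbb Z^d$, $\tilde w$ coincides with some $W\in L^2(\Omega;H^1_{\rm loc}(\mathbb R^d))$ whose gradient is stationary and satisfies $\mathbb E\int_Y\nabla W=0$.*

*(d) Almost surely, $\|w\|_{L^\infty(B_R)}=o(R)$ as $R\to\infty$.*

*Any function satisfying (a), (b) and at least one of (c), (d) differs from $w_p$ by a random constant.*

Define $A^0=(a^0_{ij})$ by
$$a^0_{ij}=\frac1\varrho\,\mathbb E\int_{C_0}e_j\cdot A(e_i+\nabla w_{e_i})\,dy .\tag{3}$$

**Theorem B (homogenization).** *The matrix $A^0$ is symmetric and positive definite. Let $u_0\in H^1_0(D)$ solve $-\nabla\cdot A^0\nabla u_0=f$. There is an event $\Omega_*$ of probability one, not depending on $D$ or $f$, on which the following hold as $\varepsilon\to0$:*

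*(i) $u_\varepsilon\to u_0$ strongly in $L^2(D)$;*

*(ii) $u_\varepsilon^{\rm ext}\rightharpoonup u_0$ weakly in $H^1_0(D)$;*

*(iii) $\mathbf 1_{D_\varepsilon^-}u_\varepsilon\rightharpoonup\theta u_0$ weakly in $L^2(D)$;*

*(iv) $A^\varepsilon\nabla u_\varepsilon\rightharpoonup A^0\nabla u_0$ weakly in $L^2(D)^d$.*

### Previous work

The periodic problem was treated by Monsurrò [M]. Random deformations of periodic media were introduced by Blanc, Le Bris and Lions [BLL]. Ammari, Garnier, Giovangigli, Jing and Seo [AG] homogenized randomly deformed membranes for $d=2$, constant isotropic coefficients, and $\Phi$ uniformly close to the identity.

Theorems A and B are due to Jing [J, Theorems 2.2 and 2.3]. He assumes in addition that $d\in\{2,3\}$, that $\tilde A$ is periodic and $C^1$, that $\partial Y^-$ is $C^2$, that $D^2\Phi$ is bounded, and that $\mathcal F$ is countably generated. I know of no other proof of his theorem.

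The other established route to interface problems is two-scale convergence with respect to measures. See Hummel [Hu] for periodic media and Heida [He] for random polycrystals, the latter building on Zhikov and Piatnitski [ZP]. The random theory rests on an $\mathbb R^d$-action, Palm measures and two-scale compactness. It would first have to be adapted to a deformed lattice.

### What is new

The contribution is the proof. It uses none of the two-scale theory, and it replaces the main steps of [J] as follows.

| Step | In [J] | Here |
|---|---|---|
| Cell problem | Absorption term, Dirichlet truncation, backward induction in uniformly local spaces, two successive limits | One application of Lax–Milgram |
| Averaging | The asymptotic shape of $\Phi$, from [BLL] | Arzelà–Ascoli, without identifying the limit of $\Phi$ |
| Passage to the limit | The corrector and its uniform sublinearity | Stationary test functions, with error $O(\varepsilon)$ |
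| Positivity of $A^0$ | An energy identity obtained from sublinearity | Cauchy–Schwarz, with an explicit bound |
| Sublinearity | $H^2$ regularity up to the membranes | Truncation, needed only for Theorem A |

As a result, the additional hypotheses of [J] listed above are not needed.

The underlying ideas are classical. Projection onto potential fields goes back to Kozlov and to Papanicolaou and Varadhan; see [JKO, Chapter 7]. Pairing the equation with the cell problem is Tartar's method. Working with a singular measure and testing with stationary functions are borrowed from [Hu, ZP]. Upgrading mean sublinearity by a local boundedness argument is known for media without membranes; see [CD, BS].

Besides textbook facts on Hilbert spaces and on Sobolev spaces over Lipschitz domains, we use one outside result.

**Ergodic theorem** (Wiener, Tempelman; see [K, §6.2]). *If $X\in L^1(\Omega)$, then almost surely, for all $g\in C_c(\mathbb R^d)$,*
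$$\varepsilon^d\sum_k g(\varepsilon k)X(\tau_k\omega)\longrightarrow \mathbb EX\int g .\tag{4}$$
The usual statement takes $g$ to be the indicator of a box. Applying it to $X$ and $|X|$ on rational boxes, and approximating $g$ uniformly by step functions, gives (4).

## 2. The jump as part of the gradient

At scale $\varepsilon$, define
$$dm_\varepsilon=dx+\varepsilon\,ds|_{\varepsilon\Gamma},\qquad 
\mathbf Dv=\begin{cases}\nabla v&\text{off }\varepsilon\Gamma,\\ \varepsilon^{-1}[v]\,\nu&\text{on }\varepsilon\Gamma.\end{cases}$$
Write $\|\cdot\|_\varepsilon$ for the norm of $L^2(m_\varepsilon)$, and put $m=m_1$ and $\chi=\mathbf 1_{\mathbb R^d\setminus\Gamma}$. **From now on we set $A=I$ on $\Gamma$.** Then (2) becomes
$$\int A^\varepsilon\mathbf Du_\varepsilon\cdot\mathbf Dv\,dm_\varepsilon=\int fv\,dx\qquad(v\in\mathcal W_\varepsilon).\tag{5}$$

The scaling rules are $m_\varepsilon(\varepsilon U)=\varepsilon^dm(U)$ and $\mathbf D(\varepsilon\psi^\varepsilon)=(\mathbf D\psi)^\varepsilon$. For broken $v$ and $\varphi\in C_c^\infty(\mathbb R^d)$,
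$$\mathbf D(\varphi v)=\varphi\,\mathbf Dv+\chi^\varepsilon v\nabla\varphi,\qquad \int\mathbf D(\varphi v)\,dm_\varepsilon=0 .\tag{6}$$
The second identity is the divergence theorem, applied to each term of (1).

Let $\tilde m$ and $\tilde{\mathbf D}$ denote the same objects for the undeformed lattice at scale $1$. Changing variables gives
$$\int F\,dm=\int\tilde F\,J\,d\tilde m,\qquad (\mathbf Dv)\circ\Phi=N\,\tilde{\mathbf D}\tilde v .\tag{7}$$
Here, with $T=(\nabla\Phi)^{-\top}$ and $n$ the undeformed normal, $(J,N)$ equals $(\det\nabla\Phi,\,T)$ off the membranes and $(|Tn|\det\nabla\Phi,\;T/|Tn|)$ on them. We use only that $J$ and $N$ are stationary and uniformly bounded, together with their inverses.

### An estimate on one cell

Let $r=2d/(d-1)$. Constants $C$ do not depend on $\varepsilon$ or $\omega$.

**Lemma 1.** *Let $v$ be broken at scale $\varepsilon$ and vanish outside a ball $B$. Let $\hat v$ be obtained by extending $v$ in a set of cells that includes all cells where $v$ jumps. Then*
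$$\|\nabla\hat v\|_{L^2}+\varepsilon^{-1/2}\|v-\hat v\|_{L^r}\le C\|\mathbf Dv\|_\varepsilon,\qquad \|v\|_{L^r}\le C_B\|\mathbf Dv\|_\varepsilon .$$

*Proof.* For $g\in H^1(Y^+)\times H^1(Y^-)$ we have
$$\|\nabla Pg\|_{L^2(Y)}+\|g-Pg\|_{H^1(Y^-)}\le C\big(\|\nabla g\|_{L^2(Y)}+\|[g]\|_{L^2(\partial Y^-)}\big).\tag{8}$$
For the first term, use $\nabla Pg=\nabla P(g-\bar g)$ and Poincaré's inequality on $Y^+$. For the second, note that $h=g-Pg$ has inner trace $-[g]$, and use $\|h\|_{H^1(Y^-)}\le C(\|\nabla h\|_{L^2(Y^-)}+\|h\|_{L^2(\partial Y^-)})$.

Apply (8) and the embedding $H^1(Y^-)\subset L^r(Y^-)$ to $g(z)=v(\varepsilon\Phi(k+z))$. Since $d/r+1-d/2=1/2$, this gives the first estimate on each extended cell. Elsewhere $\hat v=v$. Summing over cells, with $\ell^2\subset\ell^r$, proves the first estimate.

The function $\hat v$ has no jumps, so it belongs to $H^1(\mathbb R^d)$, and it is supported within distance $C$ of $B$. Sobolev's inequality for $\hat v$ gives the second estimate. ∎

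In particular, for fixed $\varepsilon$, $\|\mathbf Dv\|_\varepsilon$ is equivalent on $\mathcal W_\varepsilon$ to the norm of $H^1(D_\varepsilon^+)\times H^1(D_\varepsilon^-)$. By Lax–Milgram, (5) has a unique solution. Testing with $u_\varepsilon$ and using Lemma 1 gives
$$\|\mathbf Du_\varepsilon\|_\varepsilon+\|u_\varepsilon^{\rm ext}\|_{H^1_0(D)}+\varepsilon^{-1/2}\|u_\varepsilon-u_\varepsilon^{\rm ext}\|_{L^2(D)}\le C_D\|f\|_{L^2(D)} .\tag{9}$$

### Averaging

For a $\Phi$-stationary field $F$, defined $m$-almost everywhere, set
$$\langle F\rangle=\frac1\varrho\,\mathbb E\int_{C_0}F\,dm .$$
Thus $\langle\chi\rangle=1$ and $\langle1\rangle<\infty$.

**Lemma 2.** *If $\langle|F|\rangle<\infty$, then almost surely*
$$\int\varphi F^\varepsilon\,dm_\varepsilon\to\langle F\rangle\int\varphi\,dx\qquad\text{for all }\varphi\in C_c(\mathbb R^d).$$
*If $\langle\chi|F|^2\rangle<\infty$, then almost surely $F^\varepsilon$ is bounded in $L^2_{\rm loc}(dx)$ and converges weakly there to $\langle\chi F\rangle$.*

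*Proof.* Put $X=\int_{C_0}F\,dm$ and $X'=\int_{C_0}|F|\,dm$. By (7) and scaling,
$$\int_{\varepsilon C_k}F^\varepsilon\,dm_\varepsilon=\varepsilon^dX(\tau_k\omega),$$
and likewise for $|F|$ and $X'$. Fix $\omega$ for which (4) holds for $X$, $X'$ and $|C_0|$.

The maps $\Phi_\varepsilon=\varepsilon\Phi(\cdot/\varepsilon)$ are uniformly bi-Lipschitz, and $\Phi_\varepsilon(0)\to0$. So the functions $\varphi\circ\Phi_\varepsilon$ are bounded, equicontinuous and supported in a fixed ball. Every sequence $\varepsilon\to0$ therefore has a subsequence along which they converge uniformly to some $g\in C_c(\mathbb R^d)$.

On $\varepsilon C_k$, the function $\varphi$ differs from the constant $g(\varepsilon k)$ by $o(1)$, uniformly in $k$. Both vanish when $|\varepsilon k|$ exceeds a fixed $R$. Hence, by (4),
$$\int\varphi F^\varepsilon dm_\varepsilon=\varepsilon^d\sum_kg(\varepsilon k)X(\tau_k\omega)+o(1)\,\varepsilon^d\!\!\sum_{|\varepsilon k|\le R}\!\!X'(\tau_k\omega)\longrightarrow\mathbb EX\int g .$$
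The same computation with $F=\chi$ reads $\int\varphi=\varrho\int g$. So the limit is $\langle F\rangle\int\varphi$, whatever the subsequence.

For the second assertion, apply the first to $\chi|F|^2$ and to $\chi F$. ∎

### The effective matrix

Let $H$ be the space of $\Phi$-stationary vector fields with $\langle|F|^2\rangle<\infty$. A stationary field is freely determined by its values on $Y\times\Omega$, so (7) identifies $H$ with a weighted $L^2$ space. It is therefore a Hilbert space.

Let $\mathcal S$ be the space of $\Phi$-stationary broken functions $\psi$ with $\tilde\psi\in L^2(\Omega;H^1(Y^\pm))$. Let $V$ be the closure of $\{\mathbf D\psi:\psi\in\mathcal S\}$ in $H$. By Lax–Milgram, for each $p\in\mathbb R^d$ there is a unique $G_p\in V$ such that
$$q_p:=A(\chi p+G_p)\quad\text{is orthogonal to }V .\tag{10}$$
It depends linearly on $p$. Define the matrix $\bar A$ by $\bar Ap=\langle\chi q_p\rangle$.

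**Lemma 3.** *The matrix $\bar A$ is symmetric, and $\bar Ap\cdot p\ge\lambda|p|^2/\langle1\rangle$. For each $p$, almost surely*
$$\int q_p\cdot\mathbf Dv\,dm=0\qquad\text{for all compactly supported broken }v.\tag{11}$$

*Proof.* By (10),
$$\bar Ap\cdot p'=\langle A(\chi p+G_p)\cdot(\chi p'+G_{p'})\rangle ,$$
so $\bar A$ is symmetric. For $\psi\in\mathcal S$, (6) gives $\int\varphi(\mathbf D\psi)^\varepsilon dm_\varepsilon=-\varepsilon\int\psi^\varepsilon\nabla\varphi\,dx$. Letting $\varepsilon\to0$ and using Lemma 2, we get $\langle\mathbf D\psi\rangle=0$. Hence $\langle G_p\rangle=0$, and by Cauchy–Schwarz
$$|p|^2=|\langle\chi p+G_p\rangle|^2\le\langle1\rangle\,\langle|\chi p+G_p|^2\rangle\le\lambda^{-1}\langle1\rangle\,\bar Ap\cdot p .$$

To prove (11), consider the stationary field $Q=JN^\top\tilde q_p$. Let $\zeta$ be a compactly supported broken function for the undeformed lattice, and let $\xi\in L^\infty(\Omega)$. The locally finite sum
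$$\tilde\psi(z,\omega)=\sum_k\xi(\tau_{-k}\omega)\,\zeta(z+k)$$
is stationary and defines an element $\psi$ of $\mathcal S$. Use (10) and (7), then replace $\omega$ by $\tau_k\omega$ in the $k$-th term:
$$0=\sum_k\mathbb E\Big[\xi(\tau_{-k}\omega)\int_YQ(z,\omega)\cdot\tilde{\mathbf D}\zeta(z+k)\,d\tilde m\Big]=\mathbb E\Big[\xi\int_{\mathbb R^d}Q\cdot\tilde{\mathbf D}\zeta\,d\tilde m\Big].$$
Since $\xi$ is arbitrary, the last integral vanishes almost surely. The functions $\zeta$ supported in a given cube form a separable space in the piecewise $H^1$ norm, and $Q\in L^2_{\rm loc}(\tilde m)$ almost surely. So a single null set serves for all $\zeta$. By (7), this is (11). ∎

## 3. Proof of Theorem B

We prove (i)–(iv) with $\bar A$ in place of $A^0$. Section 4 shows that $G_p=\mathbf Dw_p$, so that $\bar A$ is the matrix (3).

For each $p\in\{e_1,\dots,e_d\}$, choose $\psi_{p,n}\in\mathcal S$ with $\mathbf D\psi_{p,n}\to G_p$ in $H$. Let $\Omega_*$ be an event of probability one on which (11) holds for these $p$, and on which Lemma 2 holds for the countably many fields
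$$q_p,\qquad \chi\psi_{p,n},\qquad |G_p-\mathbf D\psi_{p,n}|^2,\qquad \mathbf 1_{\bigcup_kS_k}.$$

Fix $\omega\in\Omega_*$. By (9) and Rellich's theorem, every sequence $\varepsilon\to0$ has a subsequence along which
$$u_\varepsilon^{\rm ext}\rightharpoonup u\ \text{ in }H^1_0(D),\qquad u_\varepsilon\to u\ \text{ in }L^2(D),$$
for some $u$. The flux $\sigma_\varepsilon=A^\varepsilon\mathbf Du_\varepsilon$ satisfies $\|\sigma_\varepsilon\|_\varepsilon\le C$.

Let $\varphi\in C_c^\infty(D)$ and $p\in\{e_1,\dots,e_d\}$. Since $A$ is symmetric, $q_p^\varepsilon\cdot\mathbf Du_\varepsilon=\sigma_\varepsilon\cdot(\chi^\varepsilon p+G_p^\varepsilon)$. Therefore
$$\int\varphi\,p\cdot\sigma_\varepsilon\,dx=\int\varphi\,q_p^\varepsilon\cdot\mathbf Du_\varepsilon\,dm_\varepsilon-\int\varphi\,\sigma_\varepsilon\cdot G_p^\varepsilon\,dm_\varepsilon .\tag{12}$$

**The first term on the right.** Test the rescaled equation (11) with $\varphi u_\varepsilon$. Since $u_\varepsilon\to u$ strongly and $q_p^\varepsilon\rightharpoonup\bar Ap$ weakly in $L^2(D)$,
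$$\int\varphi\,q_p^\varepsilon\cdot\mathbf Du_\varepsilon\,dm_\varepsilon=-\int u_\varepsilon\,q_p^\varepsilon\cdot\nabla\varphi\,dx\longrightarrow-\int u\,\bar Ap\cdot\nabla\varphi\,dx=\int\varphi\,p\cdot\bar A\nabla u\,dx .$$

**The second term on the right.** Fix $n$ and write $\psi=\psi_{p,n}$. For small $\varepsilon$, all cells meeting the support of $\varphi$ are retained, so $\varepsilon\varphi\psi^\varepsilon\in\mathcal W_\varepsilon$. Testing (5) with this function gives
$$\int\varphi\,\sigma_\varepsilon\cdot(\mathbf D\psi)^\varepsilon\,dm_\varepsilon=\varepsilon\int\psi^\varepsilon\,(f\varphi-\sigma_\varepsilon\cdot\nabla\varphi)\,dx=O(\varepsilon),$$
because $\psi^\varepsilon$ is bounded in $L^2(D)$. By Cauchy–Schwarz and Lemma 2,
$$\limsup_{\varepsilon\to0}\Big|\int\varphi\,\sigma_\varepsilon\cdot G_p^\varepsilon\,dm_\varepsilon\Big|\le C\,\|\varphi\|_{L^2}\,\langle|G_p-\mathbf D\psi_{p,n}|^2\rangle^{1/2}.$$
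The right side tends to zero as $n\to\infty$.

**Conclusion.** By (12) and the bound on $\sigma_\varepsilon$, we have $A^\varepsilon\nabla u_\varepsilon\rightharpoonup\bar A\nabla u$ in $L^2(D)^d$. Testing (5) with $\varphi$, which has no jumps, now gives $-\nabla\cdot\bar A\nabla u=f$. Since $\bar A$ is positive definite, $u=u_0$. The limit does not depend on the subsequence, which proves (i), (ii) and (iv).

On each compact subset of $D$, the function $\mathbf 1_{D_\varepsilon^-}$ equals $(\mathbf 1_{\bigcup_kS_k})^\varepsilon$ for small $\varepsilon$. By Lemma 2 it converges to $\theta$ weakly-$*$ in $L^\infty(D)$. Together with (i), this gives (iii). ∎

## 4. Proof of Theorem A

### Step 1. Existence with (a), (b) and (c)

Choose $\psi_n\in\mathcal S$ with $\mathbf D\psi_n\to G_p$ in $H$. Let $W_n$ be obtained by extending $\tilde\psi_n$ in every undeformed cell. Then $W_n$ is stationary, so its integrals over opposite faces of $Y$ have equal expectations. Hence $\mathbb E\int_Y\nabla W_n=0$.

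By (7), (8) and stationarity, for every $k$:

- $\nabla W_n$ is Cauchy in $L^2(\Omega;L^2(Y+k))$;
- $\tilde\psi_n-W_n$ is Cauchy in $L^2(\Omega;H^1(Y^-+k))$.

Put $c_n=\int_YW_n$. By Poincaré's inequality on cubes, $W_n-c_n$ converges in $L^2(\Omega;H^1_{\rm loc})$ to some $W$. Consequently $\tilde\psi_n-c_n$ converges in each $L^2(\Omega;H^1(Y^\pm+k))$ to a broken function $\tilde w$, which equals $W$ outside the inclusions.

Stationarity of the gradients and the zero mean pass to the limit, giving (a) and (c). Traces also converge, so $w=\tilde w\circ\Phi^{-1}$ satisfies $\mathbf Dw=G_p$. Thus (11) is (b), and (3) is the symmetric matrix $\bar A$.

In Steps 2 and 3, $w$ is *any* function satisfying (a), (b) and (c).

### Step 2. Sublinearity in mean square

Testing (b) with $\mathbf 1_{S_k}$ gives
$$\int_{\partial S_k}[w]\,ds=0 .\tag{13}$$
The function $g=\tilde w-W$ vanishes outside the undeformed inclusions. By (13), its inner trace satisfies $\int_{\partial Y^-+k}gJ\,ds=0$. So its mean $g_k$ over $Y^-+k$ satisfies $|g_k|\le C\|g-g_k\|_{L^2(\partial Y^-+k)}$. The trace and Poincaré inequalities give
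$$\|g\|_{L^2(Y^-+k)}\le C\|\nabla g\|_{L^2(Y^-+k)} .\tag{14}$$

Apply Lemma 2, for the undeformed lattice, to the stationary fields $\nabla g$ and $\nabla W$. Almost surely, $(\nabla g)^\varepsilon$ is bounded and $(\nabla W)^\varepsilon\rightharpoonup0$ in $L^2_{\rm loc}$. Fix such an $\omega$, and a cube $K$ containing all the sets $\Phi_\varepsilon^{-1}(B_2)$, where $\Phi_\varepsilon=\varepsilon\Phi(\cdot/\varepsilon)$ as before.

By (14), $\varepsilon g^\varepsilon\to0$ in $L^2(K)$. By the Poincaré and Rellich theorems, $\varepsilon W^\varepsilon-c_\varepsilon\to0$ in $L^2(K)$, where $c_\varepsilon$ is the mean of $\varepsilon W^\varepsilon$ over $K$. Adding these and changing variables by $\Phi_\varepsilon$, we obtain
$$h_\varepsilon:=\varepsilon w^\varepsilon-c_\varepsilon\longrightarrow0\quad\text{in }L^2(B_2).\tag{15}$$

### Step 3. Uniform sublinearity

We use De Giorgi's truncation argument, in which the membrane term has a favourable sign. By (b), $h=h_\varepsilon$ satisfies
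$$\int A^\varepsilon(\chi^\varepsilon p+\mathbf Dh)\cdot\mathbf D\zeta\,dm_\varepsilon=0\tag{16}$$
for all compactly supported broken $\zeta$. Take $\zeta=\eta^2v$, where $v=(h-t)_+$ and $0\le\eta\in C_c^\infty(B_2)$.

On the membranes, $[h][v]\ge[v]^2$, because truncation is nondecreasing and $1$-Lipschitz. So $\mathbf Dh\cdot\mathbf D\zeta\ge|\mathbf D(\eta v)|^2$ there. Off the membranes,
$$A^\varepsilon\nabla h\cdot\nabla\zeta=A^\varepsilon\nabla(\eta v)\cdot\nabla(\eta v)-v^2A^\varepsilon\nabla\eta\cdot\nabla\eta,$$
$$|A^\varepsilon p\cdot\nabla\zeta|\le\Lambda|p|\,\eta\,\mathbf 1_{\{h>t\}}\big(|\nabla(\eta v)|+v|\nabla\eta|\big).$$
Young's inequality gives
$$\|\mathbf D(\eta v)\|_\varepsilon^2\le C\int\big(v^2|\nabla\eta|^2+|p|^2\eta^2\mathbf 1_{\{h>t\}}\big)\,dx .\tag{17}$$

Fix $\delta>0$. For $n\ge0$ put $R_n=1+2^{-n}$, $t_n=\delta(1-2^{-n})$, and
$$U_n=\int_{B_{R_n}}(h-t_n)_+^2\,dx,\qquad a_n=\big|B_{R_n}\cap\{h>t_{n+1}\}\big|\le4^{n+1}\delta^{-2}U_n .$$
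Take $t=t_{n+1}$. Choose $\eta\in C_c^\infty(B_{R_n})$ with $0\le\eta\le1$, with $\eta=1$ on $B_{R_{n+1}}$, and with $|\nabla\eta|\le C2^n$. Since $1-2/r=1/d$, Hölder's inequality, Lemma 1 and (17) give
$$U_{n+1}\le a_n^{1/d}\|\eta v\|_{L^r}^2\le Ca_n^{1/d}\big(4^nU_n+|p|^2a_n\big)\le L\,8^n\,U_n^{1+1/d},$$
where $L$ depends on $\delta$ and $p$ but not on $n$ or $\varepsilon$.

By (15), $LU_0^{1/d}\le8^{-d}$ for small $\varepsilon$. Induction then gives $U_n\le8^{-dn}U_0\to0$, so $h_\varepsilon\le\delta$ almost everywhere in $B_1$. The same argument applies to $(-h_\varepsilon,-p)$. Hence $\|h_\varepsilon\|_{L^\infty(B_1)}\to0$.

With $R=1/\varepsilon$, this says that $w$ is locally bounded and that its essential oscillation on $B_R$ is $o(R)$. Since $\|w\|_{L^\infty(B_R)}\le\|w\|_{L^\infty(B_1)}+\operatorname{osc}_{B_R}w$, property (d) follows.

### Step 4. Uniqueness

Let $w'$ satisfy (a), (b) and one of (c), (d). By Steps 2 and 3 it satisfies (d). Put $z=w'-w_p$. Then $h=\varepsilon z^\varepsilon$ solves (16) with $p=0$ and tends to zero in $L^\infty(B_2)$.

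Apply (17) to $\pm h$, with $t=0$ and $\eta=1$ on $B_1$. This gives $\int_{B_1}|(\nabla z)^\varepsilon|^2dx\to0$. By (a) and (7), $\nabla z$ is $\Phi$-stationary, so Lemma 2 gives $\langle\chi|\nabla z|^2\rangle=0$.

Thus, almost surely, $z$ is constant on the connected exterior region and on each inclusion. By (13), which uses only (b), these constants agree. ∎

**Remark.** The arXiv version of [J] deduces (d) from the bound $\mathbb E\|\nabla W\|_{L^s(Y)}^s<\infty$ for some $s>d$. That bound is obtained from a local estimate of the form $\|\nabla w\|_{L^s}^s\le C\|\nabla w\|_{L^2}^{s/2}$. The regularity and Sobolev estimates invoked there yield the exponent $s$ on the right, rather than $s/2$, and the energy bound does not control that moment. Steps 2 and 3 use only second moments, so they also settle this point.
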